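\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\stb{,\ldots ,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Decomposition of balls by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that for $d\ge 3$ the $d$ dimensional ball
can be partitioned into $m$ congruent pieces whenever $m\ge 3d$. This contains
the theorems of Kiss and Somlai, and it also covers dimension $5$, which they
left open. A variant of the proof shows that $d+8$ pieces suffice for $d\ge 6$.
\end{abstract}

\section{Introduction}

In 1949 van der Waerden \cite{vdW} asked for a proof that a disk is not the
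union of two disjoint congruent sets. More generally, a subset of $\rr^d$ is
called {\bf $m$-divisible} if it has a partition into $m$ pairwise congruent
sets. Let $B_d$ be the unit ball of $\rr^d$, open or closed, and let $\tau(B_d)$
be the least $m\ge2$ for which $B_d$ is $m$-divisible.

Wagon \cite{W} showed that $\tau(B_d)>d$. Here is a quick argument. Suppose that
$A_1\stb A_m$ partition $B_d$, where $2\le m\le d$, $0\in A_1$ and
$A_i=\phi_i(A_1)$ with isometries $\phi_i$. Each $A_i$ lies in a unit ball with
centre $c_i\ne0$: take $c_1=\phi_2^{-1}(0)$, and $c_i=\phi_i(0)$ for $i\ge2$.
Choose a unit vector $x$ perpendicular to $c_2\stb c_m$ with $\ip{x}{c_1}\le0$.
Then $|x-c_i|>1$ for all $i$, so the points of $B_d$ near $x$ are not covered.

Richter \cite{R} proved that most convex bodies are not $m$-divisible for any
$m\ge2$. Balls behave differently. Kiss and Laczkovich \cite{KL} proved that
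$B_3$ is $m$-divisible for $m\ge22$, and that $B_d$ is $m$-divisible for large
$m$ if $3\mid d$. Kiss and Somlai \cite{KS} proved that $B_d$ is $m$-divisible
for $m\ge 4d+6$ if $d\ge4$ is even and $d\ne6$. Combining this with \cite{KL},
they obtained finite decompositions for all $d\ge3$ except $d=5$, and the bound
$\tau(B_d)<20d$ for $d\ge10$. All these results are contained in the following
theorem.

\begin{theorem}\label{main}
Let $d\ge3$. Then the ball $B_d$, open or closed, is $m$-divisible for every
$m\ge 3d$. Consequently $d<\tau(B_d)\le 3d$.
\end{theorem}

A matrix version of the same proof shows that Wagon's bound is sharp up to an
additive constant.

\begin{theorem}\label{few}
Let $d\ge6$. Then the ball $B_d$, open or closed, is $m$-divisible for every
$m\ge d+8$.
\end{theorem}

As far as we know, Theorem \ref{few} and the case $d=5$ of Theorem \ref{main}
are new.

Our starting point comes from \cite{KL} and \cite{KS}. One takes isometries
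$f_0\stb f_n$, all but one of which fix the origin, and partitions the ball into
sets of the form $\{f_0(y)\stb f_n(y)\}$. In those papers the isometries are
generic. The main work there is to control the cycles of the graph they
generate, and this takes a long analysis of words, with different arguments in
even and odd dimensions. We use rational reflections and one glide reflection
instead. They are chosen so that a $p$-adic norm increases along the edges of
our graph, and the graph has no cycles at all. The decomposition is then read
off from a $2$-colouring of a forest. No result of \cite{KL} or \cite{KS} is
used.

The tools are classical. Divisibility by a prime was used by
\'Swierczkowski \cite{S} to construct free groups of rotations. Lemma
\ref{pingpong} is a ping-pong argument for a non-archimedean norm, in the manner
of Tits \cite{T}. Sorting real points by the $p$-adic size of their coordinates
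is familiar from Monsky \cite{M}. The regular simplex of \cite{KS} is replaced by
a configuration of Gale \cite{G}.

Section \ref{notation} fixes the notation. In Section \ref{reflections} we
construct the reflections, and in Section \ref{forest} we give a condition under
which they decompose the ball. We verify this condition in Section
\ref{construction}, which completes the proof of Theorem \ref{main}. Theorem
\ref{few} is proved in Section \ref{higher}, and Section \ref{problems} lists
the remaining questions.

\section{Notation}\label{notation}

We write $\ip xy$ and $|x|$ for the Euclidean inner product and norm,
$e_1,e_2,\ldots$ for the standard basis vectors, and $S^{d-1}$ for the unit
sphere of $\rr^d$. The reflection in the hyperplane perpendicular to $v\ne0$ is
\[ r_v(x)=x-\frac{2\ip xv}{\ip vv}\,v. \]

Let $p$ be an odd prime, $|\cdot|_p$ the $p$-adic absolute value on $\qq$, and
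$R$ the ring of rationals whose denominator is prime to $p$. The sign $\equiv$
means equality modulo $pR$, entrywise for vectors and matrices. Thus $q\in R$
has $|q|_p\le 1/p$ if $q\equiv0$, and $|q|_p=1$ otherwise. Since $R$ contains the
dyadic rationals, every residue class $v+pR^d$ is dense in $\rr^d$. Topological
terms always refer to the Euclidean topology.

Fix a basis of $\rr$ over $\qq$ that contains $1$. For $\xi\in\rr$, let $|\xi|_p$
be the largest $p$-adic absolute value of a coefficient of $\xi$ in this basis.
Then $|q\xi|_p=|q|_p|\xi|_p$ for $q\in\qq$. For a real vector $x=(x_l)$ of any
length put
\[ \|x\|=\max_l|x_l|_p . \]
This is positive for $x\ne0$, and it obeys two rules.
\begin{enumerate}[label=(N\arabic*), leftmargin=*]
\item\label{N1} $\|x+y\|\le\max(\|x\|,\|y\|)$, with equality if $\|x\|\ne\|y\|$.
\item\label{N2} $\|Mx\|\le\|x\|$ for every matrix $M$ over $R$. Equality holds if
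$M$ is square and $\det M\not\equiv0$, since then $M^{-1}$ is also a matrix over
$R$.
\end{enumerate}

\section{Lemmas on rational reflections}\label{reflections}

\begin{lemma}\label{vectors}
Let $n\ge d\ge3$. For every sufficiently large prime $p$ with $4\mid p-1$ there
are $v_0\stb v_n\in R^d$ such that
\begin{enumerate}[(i)]
\item\label{v1} $\ip{v_i}{v_j}\equiv0$ if and only if $i=j$;
\item\label{v2} any $d$ of the vectors have determinant $\not\equiv0$;
\item\label{v3} $\ip{v_0}{e_1}=0$, and $\ip{v_i}{e_1}\not\equiv0$ for $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stereographic projection, the rational points are dense in
$S^{d-2}\subset\rr^{d-1}$. As $d\ge3$, an affine hyperplane meets this sphere in
a nowhere dense set. So, starting from $w_0=e_2$, we can choose rational points
$w_1\stb w_n\in S^{d-2}$ one by one, each with nonzero first coordinate and
outside the affine hull of any $d-1$ or fewer earlier points.

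The numbers $\ip{w_i}{w_j}-1$ for $i\ne j$, the determinants of any $d$ of the
vectors $(w_i,1)$, and the first coordinates of $w_1\stb w_n$ are finitely many
nonzero rationals. If $p$ is large, then all of them are $\not\equiv0$ and every
$w_i$ lies in $R^{d-1}$. Take an integer $a$ with $a^2\equiv-1$ and put
$v_i=(w_i,a)$. Then $\ip{v_i}{v_j}\equiv\ip{w_i}{w_j}-1$, and the three
properties follow.
\end{proof}

Let $v_0\stb v_n\in R^d$ be any vectors satisfying \ref{v1}--\ref{v3}, and let
$t=\delta e_1$ with $\delta>0$. Define
\begin{equation}\label{maps}
f_0(x)=r_{v_0}(x-t)=r_{v_0}(x)-t,\qquad f_i=r_{v_i}\quad(i=1\stb n).
\end{equation}
By \ref{N2} we always have $|\ip x{v_i}|_p\le\|x\|$. For $x\ne0$ we record the
indices where this inequality is strict:
\[ Z(x)=\{\,i\in\{0\stb n\} : |\ip x{v_i}|_p<\|x\|\,\}. \]
The next lemma says that all but a few of the maps increase the norm of a given
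point, and that the image reveals which map was applied.

\begin{lemma}\label{pingpong}
Let $x\ne0$.
\begin{enumerate}[(a)]
\item\label{pa} $Z(x)$ has at most $d-1$ elements.
\item\label{pb} $Z(t)=\{0\}$.
\item\label{pc} If $j\notin Z(x)$, then $\|f_j(x)\|>\|x\|$ and $j\in Z(f_j(x))$.
If moreover $j\ge1$, then $Z(f_j(x))=\{j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the rows of $M$ are $d$ of the vectors $v_i$, then $\|Mx\|=\|x\|$ by \ref{v2}
and \ref{N2}. This gives \ref{pa}. Part \ref{pb} follows from \ref{v3}.

For \ref{pc}, put $\lambda=2\ip x{v_j}/\ip{v_j}{v_j}$. Since
$|2\ip x{v_j}|_p=\|x\|$ and $\ip{v_j}{v_j}\equiv0$, we have $|\lambda|_p>\|x\|$.
Also $v_j\not\equiv0$ by \ref{v1}, so $\|\lambda v_j\|=|\lambda|_p$.

If $j\ge1$, then $f_j(x)=x-\lambda v_j$, so $\|f_j(x)\|=|\lambda|_p$ by \ref{N1}.
For $i\ne j$ we get from \ref{v1} and \ref{N1} that
\[ |\ip{f_j(x)}{v_i}|_p=|\ip x{v_i}-\lambda\ip{v_j}{v_i}|_p=|\lambda|_p, \]
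hence $i\notin Z(f_j(x))$.

If $j=0$, then $f_0(x)=x-(\lambda v_0+t)$. The vectors $v_0$ and $t$ have
disjoint supports, so $\|\lambda v_0+t\|\ge|\lambda|_p$, and
$\|f_0(x)\|\ge|\lambda|_p$ by \ref{N1}.

In both cases $\|f_j(x)\|>\|x\|$ and $\ip{f_j(x)}{v_j}=-\ip x{v_j}$. Therefore
$j\in Z(f_j(x))$.
\end{proof}

\section{Decomposition along a forest}\label{forest}

\begin{lemma}\label{tree}
Let $X$ be a set and $h\colon X\to\rr$. Let $C_x$ $(x\in X)$ be pairwise disjoint
subsets of $X$ such that $h(z)>h(x)$ for all $z\in C_x$. Then there is a set
$K\subset X$ such that the sets $\{x\}\cup C_x$ $(x\in K)$ partition $X$.
\end{lemma}

\begin{proof}
If $z\in C_x$, call $x$ the parent of $z$ and join the two points by an edge. A
point $z$ has at most one parent, and every other neighbour of $z$ has a larger
value of $h$ than $z$. By looking at a vertex where $h$ is largest, we see that
the graph contains no cycle, and no path joining two distinct parentless points.
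So each component is a tree with at most one parentless point.

Colour each tree black and white so that neighbours get different colours and
the parentless point, if there is one, is black. Every white point has exactly
one black parent, and no black point has a black parent. Hence we can take $K$
to be the set of black points.
\end{proof}

\begin{proposition}\label{criterion}
Let $r_0\stb r_n$ be orthogonal transformations of $\rr^d$ with $r_i^2=I$, and
let $0\ne t\in B_d$. Put $f_0(x)=r_0(x-t)$, and $f_i=r_i$ for $i\ge1$. Suppose
that the sets $Z(x)\subset\{0\stb n\}$ $(x\ne0)$ satisfy \ref{pb} and \ref{pc} of
Lemma \ref{pingpong}, and that
\begin{equation}\label{cover}
\begin{split}
&\text{for every nonzero $x\in B_d$ there is an $i\in\{1\stb n\}\setminus Z(x)$}\\
&\text{such that $x-f_i(t)\in B_d$.}
\end{split}
\end{equation}
Then there is a set $A$ such that $f_0(A)\stb f_n(A)$ partition $B_d$.
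\end{proposition}

\begin{proof}
To every $x\in B_d$ we assign an index $i=i_x$ and a point $y=y_x$ such that
\begin{equation}\label{choice}
f_i(y)=x,\qquad Z(y)=\{i\},\qquad \|y\|>\|x\|,\qquad f_0(y)\stb f_n(y)\in B_d.
\end{equation}
For $x=0$ take $i=0$ and $y=t$; this works by \ref{pb}. For $x\ne0$ take $i$ from
\eqref{cover} and put $y=f_i(x)$. The first three conditions follow from
$f_i^2=I$ and \ref{pc}. The last one holds because $|f_j(y)|=|x|$ for $j\ge1$ and
$|f_0(y)|=|y-t|=|x-f_i(t)|$.

Put $C_x=\{f_j(y_x): j\ne i_x\}\subset B_d$. If $z=f_j(y_x)$ with $j\ne i_x$,
then \ref{pc} gives
\[ \|z\|>\|y_x\|>\|x\|\qquad\text{and}\qquad j=\min Z(z). \]
Thus $z$ determines $j$, hence $y_x=f_j^{-1}(z)$, hence $i_x$ and $x$ by
\eqref{choice}. It follows that the sets $C_x$ are pairwise disjoint, and that
\[ \{x\}\cup C_x=\{f_0(y_x)\stb f_n(y_x)\} \]
consists of $n+1$ distinct points.

Apply Lemma \ref{tree} with $X=B_d$ and $h(x)=\|x\|$. Every point of $B_d$ is
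then equal to $f_j(y_x)$ for exactly one pair $(j,x)$ with $x\in K$. So
$A=\{y_x: x\in K\}$ is as required.
\end{proof}

\section{Construction of the pieces}\label{construction}

\subsection{A multiple covering of the ball}

To obtain \eqref{cover} we cover the ball several times by slightly shifted
copies of itself. The directions of the shifts come from Gale's lemma \cite{G},
whose standard proof we recall.

\begin{lemma}[Gale]\label{gale}
Let $k\ge1$ and $n\ge d+2k-1$. There are $g_1\stb g_n\in S^{d-1}$ such that every
$x\ne0$ satisfies $\ip x{g_i}>0$ for at least $k$ indices $i$.
\end{lemma}

\begin{proof}
Let $g_i$ have the direction of $(-1)^i(1,i\stb i^{d-1})$. Then $\ip x{g_i}$ has
the sign of $(-1)^iP(i)$, where $P\ne0$ is the polynomial of degree less than $d$
with coefficient vector $x$. Suppose that this is positive for at most $k-1$
indices. As long as one of them remains in the list $1\stb n$, delete it
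together with its current successor, if any. The parities in the list still
alternate, and at least $d+1$ terms survive. Let $i_0<\dots<i_d$ be the first
$d+1$ of them. Since $\deg P<d$, Lagrange interpolation gives
\[ \sum_{l=0}^d\frac{P(i_l)}{\prod_{j\ne l}(i_l-i_j)}=0 . \]
The denominators alternate in sign and $(-1)^{i_l}P(i_l)\le0$, so no two terms
have opposite signs. Hence $P$ has $d+1$ roots, a contradiction.
\end{proof}

\begin{lemma}\label{shift}
Let $k\ge1$ and $n\ge d+2k-1$. There are $0<\delta\le\frac12$ and nonempty open
sets $U_1\stb U_n\subset S^{d-1}$ such that, for any choice of $u_i\in U_i$,
every $x\in B_d$ satisfies $x-\delta u_i\in B_d$ for at least $k$ indices $i$.
\end{lemma}

\begin{proof}
The $k$-th largest of the numbers $\ip x{g_i}$ is a positive continuous function
of $x\in S^{d-1}$. Let $2\delta$ be its minimum, and let
$U_i=\{u\in S^{d-1}:|u-g_i|<\delta\}$. If $|x|<\frac12$, then every index works.
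Otherwise at least $k$ indices satisfy $\ip x{u_i}\ge\delta|x|\ge\delta/2$, and
for these $|x-\delta u_i|\le|x|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $n=m-1\ge3d-1$. Take $\delta$ and $U_1\stb U_n$ from Lemma \ref{shift} with
$k=d$, and take $p$ and $v_0\stb v_n$ from Lemma \ref{vectors}.

The map $v\mapsto r_v(e_1)$ from $\rr^d\setminus\{0\}$ to $S^{d-1}$ is continuous
and onto, and residue classes are dense. So for each $i\ge1$ we may replace
$v_i$ by an element of $v_i+pR^d$ in such a way that $r_{v_i}(e_1)\in U_i$. This
does not affect \ref{v1}--\ref{v3}.

Put $t=\delta e_1$ and define $f_0\stb f_n$ by \eqref{maps}. By Lemma
\ref{shift}, every nonzero $x\in B_d$ satisfies $x-f_i(t)\in B_d$ for at least
$d$ indices $i\ge1$. By Lemma \ref{pingpong} \ref{pa}, one of them lies outside
$Z(x)$. Thus \eqref{cover} holds, and Proposition \ref{criterion} gives a
partition of $B_d$ into $n+1=m$ congruent pieces. \qed

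\section{Fewer pieces in higher dimension}\label{higher}

We needed a $d$-fold covering because $Z(x)$ can have $d-1$ elements. If we
reflect in subspaces of larger codimension, then a $4$-fold covering is enough.

\begin{proof}[Proof of Theorem \ref{few}]
Let $n=m-1\ge d+7$. As $d\ge6$, we can write $d=d_1+\dots+d_s$ with
$d_l\in\{3,4\}$. Apply Lemma \ref{vectors} in each dimension $d_l$ with one
common prime $p$. Let $V_i$ be the $d\times s$ block diagonal matrix whose $l$-th
block is the column $v_i$ obtained in dimension $d_l$. Checking block by block,
we find:
\begin{enumerate}
\item[(i$'$)] $V_i^TV_i\equiv0$, and $\det(V_i^TV_j)\not\equiv0$ for $i\ne j$;
\item[(ii$'$)] among the columns of any four of the $V_i$ there are $d$ with
determinant $\not\equiv0$;
\item[(iii$'$)] $V_0^Te_1=0$, and $V_i^Te_1\not\equiv0$ for $i\ge1$.
\end{enumerate}
In particular each $V_i$ has rank $s$.

For a real $d\times s$ matrix $V$ of rank $s$ put $r_V=I-2V(V^TV)^{-1}V^T$. This
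map is $-I$ on the column space of $V$ and $I$ on its orthogonal complement. The
continuous map $V\mapsto r_V(e_1)$ is onto $S^{d-1}$. Indeed, if $|u|=1$, then
some $s$ dimensional subspace contains $e_1-u$ and is perpendicular to $e_1+u$,
because $1\le s<d$. For this column space, $r_V(e_1)=u$.

Take $\delta$ and $U_1\stb U_n$ from Lemma \ref{shift} with $k=4$. As before,
move $V_1\stb V_n$ within their residue classes so that $r_{V_i}(e_1)\in U_i$.
This preserves (i$'$)--(iii$'$). Put $r_i=r_{V_i}$ and $t=\delta e_1$, define
$f_0\stb f_n$ as in Proposition \ref{criterion}, and let
\[ Z(x)=\{\,i:\|V_i^Tx\|<\|x\|\,\}\qquad(x\ne0). \]
By (ii$'$) and \ref{N2}, $Z(x)$ has at most three elements, so \eqref{cover}
holds. By (iii$'$), $Z(t)=\{0\}$.

It remains to verify statement \ref{pc} of Lemma \ref{pingpong}. Let
$j\notin Z(x)$ and put $\lambda=2(V_j^TV_j)^{-1}V_j^Tx\in\rr^s$. By (i$'$) and
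\ref{N2}, for $i\ne j$ we have
\begin{gather*}
\|x\|=\|2V_j^Tx\|=\|V_j^TV_j\lambda\|\le\|\lambda\|/p,\\
\|\lambda\|=\|V_i^TV_j\lambda\|\le\|V_j\lambda\|\le\|\lambda\|.
\end{gather*}
If $j\ge1$, then $f_j(x)=x-V_j\lambda$, and \ref{N1} gives
$\|f_j(x)\|=\|\lambda\|=\|V_i^Tf_j(x)\|$. Hence $i\notin Z(f_j(x))$. If $j=0$,
then $f_0(x)=x-(V_0\lambda+t)$, where $V_0\lambda$ and $t$ have disjoint
supports, so $\|f_0(x)\|\ge\|\lambda\|$. In both cases $\|f_j(x)\|>\|x\|$ and
$V_j^Tf_j(x)=-V_j^Tx$, so $j\in Z(f_j(x))$. Now Proposition \ref{criterion}
applies.
\end{proof}

\section{Problems and remarks}\label{problems}

In each construction the linear parts of $f_0\stb f_n$ have the same
determinant. Hence the pieces are congruent to each other by the
orientation-preserving isometries $f_jf_i^{-1}$, as they are in \cite{KS}. The
axiom of choice is used for the basis of $\rr$ over $\qq$ and for the colouring
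in Lemma \ref{tree}.

We now have $\tau(B_3)\le9$, $\tau(B_4)\le12$, $\tau(B_5)\le15$, and
$d+1\le\tau(B_d)\le d+8$ for $d\ge6$. We do not know the exact value of
$\tau(B_d)$ for any $d\ge3$. In particular, is $B_d$ ever $(d+1)$-divisible?

The assumption $d\ge3$ enters the proof of Theorem \ref{main} through Lemma
\ref{vectors}. In the plane the equation $\ip vv\equiv0$ defines at most two
lines modulo $p$, so that lemma fails. The method does not decide whether the
disk is $m$-divisible for some $m\ge2$.

\end{document}
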